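\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\Lip}{\operatorname{Lip}_0}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Bound states in quantum layers]{A short proof that curved quantum layers have discrete spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum layer is a neighborhood of constant width of a complete, non-compact surface in $\R^3$. For an asymptotically flat $\mathcal C^2$ surface other than a plane, Lu and Rowlett showed that the Dirichlet Laplacian of the layer has discrete spectrum in three situations: the surface is weakly $\kappa$-parabolic; its Gauss curvature is non-negative; or it is parabolic and the layer is thin. We give one short proof of all three results. It uses none of the three conditions and applies at every admissible width, so it also reproves the quantum layer conjecture, recently established by Hua, Lu and Wang. In place of White's theorem and the structure theory of surfaces of finite total curvature, we use the monotonicity formula for area, averaged along a ray.
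\end{abstract}

\maketitle

\section{Introduction}
An electron in a thin semiconductor film can be modeled as a free particle moving between two hard walls. If the walls are parallel planes, the particle has no bound state. Bending the film can create one, and the mathematical problem is to decide when this happens.

Let $\Sigma$ be a surface without boundary immersed in $\R^3$. We shall refer to the following conditions.

\subsubsection*{Hypotheses}
\begin{enumerate}
\item[(H1)] $\Sigma$ is connected, orientable and of class $\mathcal C^2$;
\item[(H2)] $\Sigma$ is complete and non-compact;
\item[(H3)] the principal curvatures $k_1,k_2$ do not both vanish identically;
\item[(H4)] $k_1$ and $k_2$ tend to zero at infinity.
\end{enumerate}

Let $N$ be a unit normal field, with $k_1,k_2$ the eigenvalues of $-dN$. Put
\[
H=k_1+k_2,\qquad \kappa=k_1k_2,\qquad B_\infty=\sup_\Sigma\,\max(|k_1|,|k_2|).
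\]
A number $a>0$ is {\it admissible} if $aB_\infty<1$. In that case $(x,t)\mapsto x+tN(x)$ is an immersion of $\Omega=\Sigma\times(-a,a)$ into $\R^3$, and $\Omega$ with the induced metric is the {\it quantum layer} of width $2a$. We write $\sigma_0$ and $\sigma_{ess}$ for the infima of the spectrum and of the essential spectrum of its Dirichlet Laplacian. When $\sigma_0<\sigma_{ess}$, the number $\sigma_0$ belongs to the discrete spectrum.

For surfaces with integrable Gauss curvature, Duclos, Exner and Krej\v{c}i\v{r}\'{\i}k \cite{dek} and Carron, Exner and Krej\v{c}i\v{r}\'{\i}k \cite{cek} proved that $\sigma_0<\sigma_{ess}$ under several conditions. One is $\int_\Sigma\kappa\le0$; another is that $a$ is small and $\n H$ is locally square integrable. Lin and Lu \cite{ll} treated a class of convex graphs. These works were extended in \cite[Theorems 1.3--1.5]{lr} as follows. The two notions of parabolicity are recalled in \S\ref{s:par}.

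\begin{theorem}[Lu and Rowlett]\label{th:lr}
Let $\Sigma$ satisfy {\rm(H1)--(H4)}. The layer of width $2a$ has non-empty discrete spectrum in each of the following cases.
\begin{enumerate}
\item $\Sigma$ is weakly $\kappa$-parabolic, and $a$ is less than a positive constant depending only on $B_\infty$;
\item $\kappa$ is non-negative and integrable, and $a$ is admissible;
\item $\Sigma$ is parabolic, and $a$ is less than a positive constant depending on $\Sigma$.
\end{enumerate}
\end{theorem}

Each case has its own proof in \cite{lr}. The second draws on theorems of Huber, Hartman, Sacksteder and White, and on a separate result for flat surfaces. All three cases are contained in the next statement, which is the existence assertion of \cite[Theorem 1.3 and Corollary 1.4]{hlw} for surfaces in $\R^3$.

\begin{theorem}[Hua, Lu and Wang]\label{th:main}
Let $\Sigma$ satisfy {\rm(H1)--(H3)} and $B_\infty<\infty$. Then for every admissible $a$,
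\[
\sigma_0<\frac{\pi^2}{4a^2}.
\]
If {\rm(H4)} also holds, the discrete spectrum is non-empty.
\end{theorem}

Hua, Lu and Wang approach this result by extending White's quantization theorem \cite{white} to surfaces whose mean curvature lies in the dual of $W^{1,2}$. They deform the immersion by a resolvent, control the deformation by Schauder estimates, and compare the two Gauss maps. They then apply White's theorem, the finite topology theorem and the Hartman--Shiohama area formula to the deformed surface.

The purpose of this paper is to prove Theorem~\ref{th:main}, and with it Theorem~\ref{th:lr}, without those tools. Suppose that $\sigma_0\ge\pi^2/4a^2$. We use the test functions of \cite{dek,cek} and, as in \cite{hlw}, radial cutoffs and the Gauss--Bonnet inequality for geodesic balls. These show that $H$ lies in the dual of $W^{1,2}$. The difficulty is the constant $2\pi$ in the Gauss--Bonnet inequality. Our new step, Proposition~\ref{p:area}, shows directly that the area of $\Sigma$ then grows at least as fast as that of the plane. This is exactly enough to cancel the $2\pi$, and it follows that $\Sigma$ is a plane.

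In \S\ref{s:var} we bound the essential spectrum and derive the one estimate for test functions that we need. In \S\ref{s:par} we observe that this estimate alone gives cases (1) and (3) of Theorem~\ref{th:lr} in a few lines. Theorem~\ref{th:main} is proved in \S\ref{s:main}, which does not depend on \S\ref{s:par}. Some remarks are collected in \S\ref{s:disc}.

\section{Variational principles and the essential spectrum}\label{s:var}
Throughout, $a$ is admissible and $\lambda=\pi^2/4a^2$. Integrals over $\Sigma$ are taken with respect to area, and $\Lip(\Sigma)$ is the space of compactly supported Lipschitz functions. For $f\in W^{1,2}_0(\Omega)$, set
\[
Q(f)=\int_\Omega\left(|\n f|^2-\lambda f^2\right)d\Omega .
\]
By the variational principle, $\sigma_0<\lambda$ if and only if $Q$ takes a negative value. If $e_1,e_2$ are orthonormal principal directions at a point of $\Sigma$, then above that point
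\begin{equation}\label{metric}
|\n f|^2=f_t^2+\sum_{i=1}^2\frac{(e_if)^2}{(1-tk_i)^2},\qquad d\Omega=J\,d\Sigma\,dt,
\end{equation}
where $J=(1-tk_1)(1-tk_2)=1-Ht+\kappa t^2$.

The first lemma is known from \cite{dek,cek}.

\begin{lemma}\label{l:ess}
If {\rm(H4)} holds, then $\sigma_{ess}\ge\lambda$.
\end{lemma}

{\bf Proof.} Given $\eps\in(0,1)$, choose a compact $K\subset\Sigma$ outside which $|J-1|\le\eps$. The Poincar\'e inequality on $(-a,a)$ gives
\[
\int_\Omega|\n f|^2d\Omega\ge\frac{1-\eps}{1+\eps}\,\lambda\int_{(\Sigma\setminus K)\times(-a,a)}f^2\,d\Omega,\qquad f\in W_0^{1,2}(\Omega).
\]
If $\mu$ lies in the essential spectrum, Weyl's criterion provides a weakly null sequence of unit vectors $f_n\in L^2(\Omega)$ in $W_0^{1,2}(\Omega)$ with $\int_\Omega|\n f_n|^2d\Omega\to\mu$. By Rellich's theorem, $f_n\to0$ in $L^2(K\times(-a,a))$. Hence $\mu\ge\lambda(1-\eps)/(1+\eps)$, and we let $\eps\to0$. \qed

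\medskip
It therefore remains to make $Q$ negative. Put
\[
\chi(t)=\cos\frac{\pi t}{2a},\qquad E(\phi)=\int_\Sigma\left(\tfrac95|\n\phi|^2+\kappa\phi^2\right).
\]
All that matters about the constant $\frac95$ is that it is less than $2$.

\begin{lemma}\label{l:Q}
For all $\phi,j\in\Lip(\Sigma)$,
\begin{equation}\label{basic}
\frac1a\,Q\big((\phi+tj)\chi\big)\le E(\phi)+\int_\Sigma(j^2-H\phi j)+a^2\int_\Sigma\left(15|\n j|^2+4|\kappa|j^2\right).
\end{equation}
\end{lemma}

{\bf Proof.} Let $F=\phi+tj$ and $f=F\chi$. Since $\chi''=-\lambda\chi$, we have $f_t^2-\lambda f^2=\chi^2j^2+(\chi\chi'F^2)_t$. Two integrations by parts give
\[
\int_{-a}^a(f_t^2-\lambda f^2)J\,dt=\int_{-a}^a\chi^2\left(Jj^2+J_tFj+\kappa F^2\right)dt .
\]
The even part in $t$ of the last bracket is $\kappa\phi^2-H\phi j+j^2+4\kappa t^2j^2$. As $\int_{-a}^a\chi^2dt=a$, this accounts for the terms of \eqref{basic} without gradients.

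For the other terms, put $s=t/a$. Concavity of the sine on $[0,\pi/4]$ gives $0\le\chi=1-2\sin^2(\pi s/4)\le1-s^2$. Taking the even part again,
\[
\frac1a\int_{-a}^a\frac{\chi^2J}{(1-tk_i)^2}\,dt=\frac1a\int_{-a}^a\chi^2\,\frac{1-\kappa t^2}{1-k_i^2t^2}\,dt\le\int_{-1}^1(1-s^2)(1+s^2)\,ds=\frac85 .
\]
Now use \eqref{metric} and $(e_iF)^2\le\frac98(e_i\phi)^2+9a^2(e_ij)^2$. \qed

\section{Parabolicity}\label{s:par}
We use the capacity definitions, as in \cite[\S3]{lr}.

\begin{definition}
The surface $\Sigma$ is {\rm parabolic} if for each compact set there are functions $\phi\in\Lip(\Sigma)$, equal to $1$ on that set, with $\int_\Sigma|\n\phi|^2$ arbitrarily small. It is {\rm weakly $\kappa$-parabolic} if it is minimal and parabolic, or if some point where $H\ne0$ has a neighborhood $U$ such that
\[
\inf\left\{\int_\Sigma\left(2|\n\phi|^2+\kappa\phi^2\right):\ \phi\in\Lip(\Sigma),\ \phi=1\text{ on }U\right\}\le0 .
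\]
\end{definition}

The test functions below are essentially those of \cite{cek,lr}. Completing a square lets us treat minimal surfaces, smooth $H$ and merely continuous $H$ together.

\medskip
{\bf Proof of Theorem~\ref{th:lr} (3).} Some point of $\Sigma$ is not umbilic. Otherwise $dN=-k\,dx$ for a continuous function $k$. Using two of the ambient coordinates as a local chart $(x_1,x_2)$, we see that $N_i$, and hence $k$, depends only on $x_i$, both for $i=1$ and for $i=2$. So $k$ is constant, which is incompatible with (H3) and (H4).

Choose a compact set $K$ with $\delta=\frac14\int_K(k_1-k_2)^2>0$. By parabolicity there is $\phi\in\Lip(\Sigma)$, equal to $1$ on $K$, with $\frac95\int_\Sigma|\n\phi|^2<\delta/3$. By density in $L^2$ there is $j\in\Lip(\Sigma)$ with $\int_\Sigma(j-\frac12H\phi)^2<\delta/3$. Since
\[
\kappa\phi^2-H\phi j+j^2=\left(j-\tfrac12H\phi\right)^2-\tfrac14(k_1-k_2)^2\phi^2,
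\]
the right side of \eqref{basic} is at most $-\delta/3+Ca^2$, with $C$ independent of $a$. This is negative for all small $a$, and Lemma~\ref{l:ess} applies. \qed

\medskip
{\bf Proof of Theorem~\ref{th:lr} (1).} Let $a$ be any admissible number. If $\Sigma$ is minimal and parabolic, take $j=0$ above, so that $C=0$. Otherwise take $j$ supported in $U$ with $\int_\Sigma Hj>0$. After $j$ is replaced by a small positive multiple, the terms on the right of \eqref{basic} that contain $j$ have a negative sum $-\delta$, which is the same for all $\phi$ equal to $1$ on $U$. By hypothesis one such $\phi$ has $E(\phi)<\delta$, and Lemma~\ref{l:ess} applies again. \qed

\section{Proof of Theorem~\ref{th:main}}\label{s:main}
In this section $\Sigma$ satisfies (H1), (H2) and $B_\infty<\infty$. Let $r_p$ be the intrinsic distance from $p$, and let $A_p(R)$ be the area of $\{r_p<R\}$. Since $|\n r_p|=1$ almost everywhere, the level sets of $r_p$ have area zero. Fix a base point $o$.

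We need one classical fact of intrinsic geometry, the integrated Gauss--Bonnet inequality for geodesic balls. It goes back to Fiala \cite{fiala} and Hartman \cite{hartman}, and we quote it from \cite[Lemma 2.3, (2.12)]{bc}.

\begin{lemma}\label{l:gb}
Let $\xi\in\mathcal C^2[0,R]$ be convex and non-increasing, with $\xi(0)=1$ and $\xi(R)=0$. Then for every $p\in\Sigma$,
\begin{equation}\label{gb}
\int_{\{r_p<R\}}\kappa\,\xi(r_p)^2\le2\pi-\int_{\{r_p<R\}}(\xi^2)''(r_p).
\end{equation}
\end{lemma}

\begin{rem}
The lemma is stated in \cite{bc} for smooth metrics, and it extends to our setting as in \cite{hlw}. Smooth maps are dense in the strong $\mathcal C^2$ topology \cite[Chapter 2]{hirsch}. So the immersion is a locally uniform $\mathcal C^2$ limit of smooth immersions whose metrics lie between $1-1/n$ and $1+1/n$ times that of $\Sigma$. These metrics are complete, and their distances, curvatures and area elements converge locally uniformly. Thus \eqref{gb} passes to the limit by dominated convergence.
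\end{rem}

We also record a consequence of the layer-cake formula. If $f\ge0$ is non-increasing and $A_p(R)\le cR^2$ for all $R$, then
\begin{equation}\label{cake}
\int_\Sigma f(r_p)=\int_0^{\sup f}\operatorname{Area}\{f(r_p)>y\}\,dy\le2c\int_0^\infty f(s)\,s\,ds,
\end{equation}
because each set $\{f(r_p)>y\}$ is a ball centered at $p$.

The next proposition is the main step. Its proof begins with the monotonicity formula for intrinsic balls; see \cite[\S7]{yau} and \cite[Lemma 2.1]{fs}. The usual error term in that formula is a potential of $|H|$, as in \cite{ms}. We replace it by a potential of an $L^2$ function, which tends to zero when the center is averaged along a ray.

\begin{prop}\label{p:area}
Suppose that $A_p(R)\le cR^2$ for all $p$ and $R$, and that the functional $j\mapsto\int_\Sigma Hj$ on $\Lip(\Sigma)$ is bounded in the $W^{1,2}$ norm. Then
\[
\liminf_{R\to\infty}\frac{A_o(R)}{R^2}\ge\pi .
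\]
\end{prop}

{\bf Proof.} By the Riesz theorem, the functional is the $W^{1,2}$ inner product with some function $v$. With $w=|v|+|\n v|\in L^2(\Sigma)$, we get
\begin{equation}\label{w}
\left|\int_\Sigma Hj\right|\le\int_\Sigma w\,(|j|+|\n j|),\qquad j\in\Lip(\Sigma).
\end{equation}

Fix $p$ and $0<\rho<R$, and write $r=r_p$. Let $X(x)=x-p\in\R^3$, so that $|X|\le r$, and let
\[
g(s)=\left(\max(s,\rho)^{-2}-R^{-2}\right)_+ .
\]
Since $g'\le0$, almost everywhere
\begin{align*}
\operatorname{div}_\Sigma\big(g(r)X\big)&=2g(r)+g'(r)\langle\n r,X\rangle\\
&\ge2g(r)+rg'(r)=\frac2{\rho^2}\,\mathbf 1_{\{r<\rho\}}-\frac2{R^2}\,\mathbf 1_{\{r<R\}} .
\end{align*}
By the divergence theorem, the left side has integral $-\int_\Sigma Hj$, where $j=g(r)h$ and $h=\langle X,N\rangle$. We have $|h|\le r$, and $|\n h|\le B_\infty r$ because $dh=\langle X,dN\rangle$. Integration along a shortest path from $p$ gives $|h|\le B_\infty r^2/2$. As $g(r)\le r^{-2}$ and $|g'(r)|\le2r^{-3}$, it follows that $|j|\le1/r$ and $|\n j|\le2B_\infty/r$. We apply \eqref{w} and let $\rho\to0$. Since $A_p(\rho)/\rho^2\to\pi$, the result is
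\begin{equation}\label{mono}
\pi-\frac{A_p(R)}{R^2}\le(1+B_\infty)\int_{\{r_p<R\}}\frac w{r_p}.
\end{equation}

By (H2) there is a ray from $o$, that is, an isometric map $\gamma:[0,\infty)\to\Sigma$ with $\gamma(0)=o$. Write $d_\tau=r_{\gamma(\tau)}$ and fix $\eps>0$. For $0\le\tau\le\eps R$ we have $A_{\gamma(\tau)}(R)\le A_o(R+\eps R)$. Averaging \eqref{mono} over these centers gives
\begin{equation}\label{avg}
\pi-\frac{A_o(R+\eps R)}{R^2}\le(1+B_\infty)\int_\Sigma w\,u_R,\qquad
u_R=\frac1{\eps R}\int_0^{\eps R}\frac{\mathbf 1_{\{d_\tau<R\}}}{d_\tau}\,d\tau .
\end{equation}
Since $d_\tau\ge|r_o-\tau|$, the mean of $d_\tau^{-1/2}$ over $[0,\eps R]$ is at most $3/\sqrt{\eps R}$ at every point of $\Sigma$. The Cauchy--Schwarz inequality in $\tau$, applied to $d_\tau^{-1}=d_\tau^{-1/4}d_\tau^{-3/4}$, and then \eqref{cake}, yield
\[
\int_\Sigma u_R^2\le\frac3{\sqrt{\eps R}}\,\sup_\tau\int_{\{d_\tau<R\}}d_\tau^{-3/2}\le\frac3{\sqrt{\eps R}}\cdot4c\sqrt R=\frac{12c}{\sqrt\eps}.
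\]
At each point off the ray, $1/d_\tau$ is continuous in $\tau$ and tends to zero as $\tau\to\infty$, so $u_R\to0$ there as $R\to\infty$. Thus $u_R$ is bounded in $L^2$ and tends to zero almost everywhere, hence weakly. The right side of the inequality in \eqref{avg} therefore tends to zero. Letting $\eps\to0$ finishes the proof. \qed

\medskip
{\bf Proof of Theorem~\ref{th:main}.} By Lemma~\ref{l:ess} we need only show that $\sigma_0<\lambda$. Suppose instead that $Q\ge0$. Replace $j$ in \eqref{basic} by $sj$, with $s\in\R$. The right side becomes a non-negative quadratic polynomial in $s$. Since $a^2|\kappa|\le1$, its constant term and discriminant give
\begin{equation}\label{disc}
E(\phi)\ge0,\qquad\left(\int_\Sigma H\phi j\right)^2\le C\,E(\phi)\,\|j\|_{W^{1,2}}^2
\end{equation}
for all $\phi,j\in\Lip(\Sigma)$, where $C=20+60a^2$.

We first take the linear cutoff $\phi=(1-r_p/R)_+$, following Pogorelov's method for stable minimal surfaces \cite{pog,cm}. By \eqref{gb},
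\[
0\le E(\phi)\le2\pi-\left(2-\frac95\right)\frac{A_p(R)}{R^2}.
\]
Hence $A_p(R)\le10\pi R^2$ for all $p$ and $R$. Also $E(\phi)\le2\pi$, so letting $R\to\infty$ in \eqref{disc} shows that $j\mapsto\int_\Sigma Hj$ is bounded in the $W^{1,2}$ norm. By Proposition~\ref{p:area}, for each $\eps>0$ there is a constant $C_\eps$ such that
\begin{equation}\label{lower}
A_o(R)\ge(\pi-\eps)R^2-C_\eps\qquad\text{for all }R>0 .
\end{equation}

Next we take the logarithmic cutoff
\[
\phi_T=\xi(r_o),\qquad\xi(s)=\left(1-\frac{\log(1+s)}T\right)_+ ,
\]
which tends to $1$ locally uniformly as $T\to\infty$. By \eqref{cake},
\begin{equation}\label{grad}
\int_\Sigma|\n\phi_T|^2\le\frac{20\pi}{T^2}\int_0^{e^T-1}\frac{s\,ds}{(1+s)^2}\le\frac{20\pi}T .
\end{equation}
Let $f=(\xi^2)''=2(1+T\xi)\,T^{-2}(1+s)^{-2}$ on $[0,e^T-1)$, and extend $f$ by zero. Then $f$ is non-negative and non-increasing, and integration by parts gives $\int_0^\infty f(s)\,s\,ds=\xi(0)^2=1$. Inserting \eqref{lower} in the layer-cake formula, we find $\int_\Sigma f(r_o)\ge2(\pi-\eps)-C_\eps f(0)$. So \eqref{gb} becomes
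\[
\int_\Sigma\kappa\phi_T^2\le2\eps+C_\eps f(0).
\]
Since $f(0)=2(1+T)/T^2\to0$ and $\eps$ is arbitrary,
\begin{equation}\label{curv}
\limsup_{T\to\infty}\int_\Sigma\kappa\phi_T^2\le0 .
\end{equation}

Together with $E\ge0$, the estimates \eqref{grad} and \eqref{curv} show that $E(\phi_T)\to0$. By \eqref{disc}, $\int_\Sigma Hj=0$ for every $j$, so $H\equiv0$ and $\kappa=-k_1^2$. Now $E(\phi_T)\ge0$ reads
\[
\int_\Sigma k_1^2\phi_T^2\le\frac95\int_\Sigma|\n\phi_T|^2,
\]
and the right side tends to zero. Hence $k_1\equiv k_2\equiv0$, contradicting (H3). \qed

\section{Further discussions}\label{s:disc}
Lu and Rowlett also posed a purely geometric problem \cite[Conjecture 3]{lr}. For a surface satisfying (H1)--(H4), with $\kappa$ integrable and $\int_\Sigma\kappa>0$, it asks for functions $j$, supported outside arbitrarily large balls, for which $|\int_\Sigma Hj|/\|j\|_{W^{1,2}}$ stays bounded away from zero. It is shown in \cite[Corollary 1.2]{hlw} that this ratio is in fact unbounded outside every ball.

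Proposition~\ref{p:area} gives this as well. Suppose that the ratio is bounded outside some ball. Since $H$ is continuous, splitting $j$ with a fixed cutoff shows that the ratio is bounded for all $j$. Lemma~\ref{l:gb} with $\xi(s)=1-s/R$ gives $A_p(R)\le(\pi+\frac12\int_\Sigma|\kappa|)R^2$. So \eqref{lower} holds, and with it \eqref{curv}. Dominated convergence then gives $\int_\Sigma\kappa\le0$, a contradiction.

\begin{rem}
The paper \cite{hlw} also shows that the total curvature is quantized, treats higher codimension, and gives conditions for infinitely many bound states. We have not reproved those results. The argument above is short because, to produce one bound state, it suffices to know the sign in \eqref{curv}.
\end{rem}

\end{document}
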